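\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\SP}{\mathbb S}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A sharp hyperplane inequality for quasi-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure with a quasi-concave density on a convex body $K$ in $\R^n$. We prove that some hyperplane $H$ satisfies
$$\mu(K)\le C\log\log(16n)\,\mu(K\cap H)\,|K|^{1/n},$$
and that the order $\log\log n$ is optimal, even for origin-symmetric bodies and even densities. For arbitrary densities the optimal order is known to be $\sqrt n$. We also treat every class between the quasi-concave densities and the convex measures. For even $(-1/\beta)$-concave densities, $1\le\beta\le n$, the best constant has order $\log\log(16n/\beta)$, so it is dimension-free exactly when $\beta$ is proportional to $n$. In contrast, the constant in the isomorphic Busemann--Petty problem has order $\sqrt n$ already for quasi-concave densities.
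\end{abstract}

\maketitle

\section{Introduction}

Consider a convex body $K$ in $\R^n$, $n\ge2$, and a measure $\mu$ on $K$ with a continuous density $f\ge0$. For an affine subspace $H$ we write
$$\mu(K)=\int_K f,\qquad \mu(K\cap H)=\int_{K\cap H}f,$$
where the second integral uses Lebesgue measure in $H$. Volume in the appropriate dimension is denoted by $|\cdot|$.
\smallbreak

\noindent{\bf Hyperplane problem for measures:} {\it Given a class of densities, what is the smallest ${\mathcal S}$ such that
\begin{equation}\label{problem}
\mu(K)\le{\mathcal S}\,\sup_H\mu(K\cap H)\,|K|^{1/n}
\end{equation}
for all $K$ and all $f$ in the class? The supremum is over hyperplanes.}
\smallbreak

For $f=1$ this is Bourgain's slicing problem \cite{Bo}. Klartag and Lehec \cite{KL}, using an estimate of Guan \cite{Gu}, proved that ${\mathcal S}$ is then bounded by an absolute constant. For arbitrary densities, Koldobsky \cite{K1} proved ${\mathcal S}\le C\sqrt n$ in the symmetric case, and symmetry was removed in \cite{CGL}. Klartag and Koldobsky \cite{KK} showed that this is almost optimal, and Klartag and Livshyts \cite{KLi} showed that it is optimal. Absolute constants are available for special classes of bodies \cite{K2}.

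For general bodies, then, one has to assume some concavity of $f$. The standard scale is that of Borell \cite{Bor}: $f$ is called {\it $(-1/\beta)$-concave} if $f^{-1/\beta}$ is convex. These classes grow as $\beta>0$ decreases. All of them consist of {\it quasi-concave} functions, that is, functions whose superlevel sets are convex. The value $\beta=n$ corresponds to convex measures. Koldobsky and Zvavitch \cite{KZ}, following Ball \cite{Ba} and Bobkov \cite{Bob}, reduced (\ref{problem}) for even convex measures to the case of volume, and set the goal of reaching the most general measures. Their reduction replaces $\mu$ by an auxiliary body, which need not be convex when $\beta<n$. We are not aware of an earlier bound better than $C\sqrt n$ for any of these larger classes.

We determine the order of ${\mathcal S}$ on this whole scale. Put
$$\lambda(x)=\log\log(16x),\qquad x\ge1.$$
In Section \ref{quasi} we prove that every quasi-concave density, with no symmetry assumption, satisfies
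$$\mu(K)\le C\lambda(n)\,\sup_H\mu(K\cap H)\,|K|^{1/n}.$$
In codimension $k$ the constant is $C^k\lambda(n)$. In Section \ref{beta} we replace $\lambda(n)$ by $\lambda(n/\beta)$ for even $(-1/\beta)$-concave densities, $1\le\beta\le n$. In Section \ref{lower} we show that both hyperplane estimates are sharp.

A quasi-concave density is a mixture of uniform distributions on nested convex bodies. The slicing theorem gives a good hyperplane for each body, and the problem is to find one that is good for many of them at once. We do this by a chaining argument for covariance matrices. The double logarithm counts ranges of scales on which the bodies can stretch in independent directions, and the example uses all these ranges simultaneously.

For volume, the slicing problem is equivalent to the isomorphic Busemann--Petty problem \cite{MP}. For measures, the latter asks for the smallest ${\mathcal L}$ such that $\mu(K)\le{\mathcal L}\mu(M)$ whenever $K,M$ are origin-symmetric convex bodies with $\mu(K\cap\xi^\perp)\le\mu(M\cap\xi^\perp)$ for all $\xi$. Koldobsky and Zvavitch proved ${\mathcal L}\le\sqrt n$ for even continuous densities \cite{KZ}, and recently showed that this order is sharp \cite{KZ2}. Koldobsky \cite{K3} pointed out the lack of a direct connection between the two problems for measures. In Section \ref{bp} we show that ${\mathcal L}\ge c\sqrt n$ already for quasi-concave densities. Thus on this class the two problems have different answers, $\log\log n$ and $\sqrt n$.

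\section{The hyperplane inequality with ${\mathcal S}=C\log\log n$}\label{quasi}

We begin with notation and the known results that we use. The letters $c,C,C_0,\dots$ denote positive absolute constants; those without a subscript may change from line to line. For a function $g\ge0$, let $\Sigma(g)$ be the covariance matrix of the probability density $g/\int g$. We regard symmetric matrices as quadratic forms, and $A_F$ is the restriction of $A$ to a subspace $F$. We say that $B\le A$ {\it on $F$} if $B_F\le A_F$.

Every probability density $p$ on $\R^d$ with finite second moments satisfies
\begin{equation}\label{easy}
\|p\|_\infty^2\det\Sigma(p)\ge(2\pi e)^{-d},
\end{equation}
because the Gaussian maximizes entropy for a given covariance. The slicing theorem \cite{KL}, in its equivalent functional form (see \cite[Chapter 2]{BGVV}), states that
\begin{equation}\label{slicing}
\|p\|_\infty^2\det\Sigma(p)\le C^d\qquad\text{if $p$ is log-concave.}
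\end{equation}
Marginals of log-concave functions are log-concave, and an even log-concave function is largest at the origin. So the case $d=1$ gives Hensley's estimate: for an even log-concave $g$ on $\R^n$ and $\xi\in\SP^{n-1}$,
\begin{equation}\label{hensley}
c\,\langle\Sigma(g)\xi,\xi\rangle^{-1/2}\le\frac{\int_{\xi^\perp}g}{\int g}\le C\,\langle\Sigma(g)\xi,\xi\rangle^{-1/2}.
\end{equation}

For positive definite $A,B$, let $\rho_i$ be the eigenvalues of $A^{-1}B$, and put
$$\Delta(B|A)=\sum_i\max(\log\rho_i,0)=\max_F\log\frac{\det B_F}{\det A_F},$$
where $F=\{0\}$ contributes $0$. We need three properties.
\begin{enumerate}
\item[(a)] $\Delta(B|A)$ does not increase when $A$ increases.
\item[(b)] There is $A'$ with $A'\ge A$, $A'\ge B$ and $\det A'=e^{\Delta(B|A)}\det A$.
\item[(c)] For $s>0$, $B\le e^sA$ on a subspace of codimension at most $\Delta(B|A)/s$.
\end{enumerate}
The first follows from the second formula for $\Delta$. The other two follow by diagonalizing $A$ and $B$ simultaneously.

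\begin{lemma}\label{pair}
Let $g\le g'$ be integrable log-concave functions on $\R^n$ with $0<\int g'\le e^\ell\int g$. Then $\Delta(\Sigma(g')\,|\,C_0\Sigma(g))\le2\ell$, where $C_0\ge1$.
\end{lemma}

\begin{proof}
The normalized marginals $p,p'$ of $g,g'$ on a $d$-dimensional subspace $F$ satisfy $p'\ge e^{-\ell}p$. By (\ref{slicing}) and (\ref{easy}),
$$\det\Sigma(g')_F\le C^de^{2\ell}\|p\|_\infty^{-2}\le(2\pi eC)^de^{2\ell}\det\Sigma(g)_F.\qedhere$$
\end{proof}

The next lemma is the main step. It controls all members of a chain on a single subspace.

\begin{lemma}\label{chain}
Let $g_1\le\dots\le g_m$ be integrable log-concave functions on $\R^n$ with $0<\int g_m\le e^L\int g_1$, where $L>0$, and let $\Sigma_j=\Sigma(g_j)$. There is a subspace $E$ of codimension at most $CL\lambda(m)$ such that for every subspace $G\subset E$ and every $j$,
$$\tr\big((\Sigma_1)_G^{-1}(\Sigma_j)_G\big)\le C(\dim G+L).$$
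\end{lemma}

\begin{proof}
After a linear change of variables, $\Sigma_1=I$. Put $C_1=eC_0$ and $b=\lceil2C_1^2\rceil$. Let $\tau_j=\log(\int g_j/\int g_1)\in[0,L]$. For each integer $h\ge0$, divide $[0,L]$ into $b^h$ equal intervals, so that the partitions are nested. Let $j(h)$ be the smallest index $i$ for which $\tau_i$ and $\tau_j$ lie in the same interval. Then $j(0)=1$ and $j(h-1)\le j(h)\le j$.

We construct matrices $A_h\ge I$ with
$$A_h\ge C_0^{-h}\Sigma_{j(h)}\quad\text{for all }j,\qquad\log\det A_h\le2bLh.$$
Take $A_0=I$. For any $A\ge A_{h-1}$, property (a) and Lemma \ref{pair} give
$$\Delta(C_0^{-h}\Sigma_{j(h)}|A)\le\Delta(\Sigma_{j(h)}|C_0\Sigma_{j(h-1)})\le2Lb^{1-h}.$$
There are at most $b^h$ distinct indices $j(h)$. Starting from $A_{h-1}$, apply (b) once for each of them. This produces $A_h$ and increases $\log\det$ by at most $2bL$.

By (c), $A_h\le e^hI$ on a subspace $E_h$ of codimension at most $2bL$; here $E_0=\R^n$. By Lemma \ref{pair} and (c), $\Sigma_j\le C_1\Sigma_{j(h)}$ on a subspace $F_{j,h}$ of codimension at most $2Lb^{-h}$. Hence
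\begin{equation}\label{level}
\Sigma_j\le C_1^{h+1}I\quad\text{on }E_h\cap F_{j,h}.
\end{equation}
Let $q\ge1$ be the least power of $2$ with $b^q\ge m$, and set
$$\mathcal H=\{0,1,2,4,\dots,q\},\qquad E=\bigcap_{h\in\mathcal H}E_h\cap\bigcap_{j=1}^mF_{j,q}.$$
The codimension of $E$ is at most $2bL(2+\log_2q)+2L\le CL\lambda(m)$.

Let $G\subset E$ and $h\in\mathcal H$. By (\ref{level}) and the min-max principle, $(\Sigma_j)_G$ has at most $2Lb^{-h}$ eigenvalues greater than $C_1^{h+1}$, and it has none when $h=q$. The successor of $h$ in $\mathcal H$ is at most $2h+1$. Therefore
$$\tr(\Sigma_j)_G\le C_1\dim G+\sum_{h\ge0}2Lb^{-h}C_1^{2h+2}\le C_1\dim G+4C_1^2L.\qedhere$$
\end{proof}

Next we pass from estimates of this kind to sections.

\begin{prop}\label{windows}
Let $\nu$ be a finite measure on a compact set $T\subset[0,\infty)$. Let $p_t$, $t\in T$, be a measurable family of log-concave probability densities on $\R^n$, with barycenters $b_t$ and covariances $\Sigma_t$. Suppose that $\Lambda\ge1$ and that for every $t\in T$:
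\begin{enumerate}
\item[(i)] $\det\Sigma_t\le C_2^ne^{-t}$;
\item[(ii)] for each $0<L\le n$ there is a subspace $E$ of codimension at most $\Lambda L$ such that, for all $s\in T\cap[t-L,t]$ and all subspaces $G\subset E$,
$$b_s-b_t\perp E,\qquad\tr\big((\Sigma_t)_G^{-1}(\Sigma_s)_G\big)\le C_2(\dim G+L).$$
\end{enumerate}
Put $p=\int_Tp_t\,d\nu(t)$. Then for $1\le k<n$,
$$\nu(T)\le C^k\Lambda\,\sup_H\int_Hp,$$
where $H$ runs over affine subspaces of codimension $k$ and $C$ depends only on $C_2$. If all $p_t$ are even, linear subspaces suffice.
\end{prop}

\begin{proof}
Denote the supremum by $M$. We claim that for every $t\in T$ there is $L=L(t)\in[1/(2\Lambda),n]$ such that $W=T\cap[t-L,t]$ satisfies
\begin{equation}\label{claim}
\nu(W)\le C^k\Lambda M\,\frac Ln\,e^{-t/(2n)}.
\end{equation}
Let $\sigma_1\le\dots\le\sigma_n$ be the square roots of the eigenvalues of $\Sigma_t$. Their geometric mean $\alpha$ is at most $Ce^{-t/(2n)}$ by (i). Since $n!\ge(n/e)^n$, there is $d$ with $\sigma_d\le e\alpha d/n$. Put $L=d/(2\Lambda)$ if $d\ge4k$, and $L=1/(2\Lambda)$ otherwise. We may assume $\nu(W)>0$. Take $E$ from (ii), and let $\overline\Sigma=\nu(W)^{-1}\int_W\Sigma_s\,d\nu(s)$. We will find a $k$-dimensional subspace $F\subset E$ with
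\begin{equation}\label{goodF}
(\det\overline\Sigma_F)^{1/2}\le(C\alpha)^k\,\Lambda L/n.
\end{equation}

Suppose that $d\ge4k$. Let $G$ be the intersection of $E$ with the span of the first $d$ eigenvectors of $\Sigma_t$. Then $\dim G\ge d/2\ge L$. By (ii), at least half of the eigenvalues of $(\Sigma_t)_G^{-1}\overline\Sigma_G$ are at most $4C_2$. So $\overline\Sigma\le4C_2\Sigma_t\le4C_2\sigma_d^2I$ on some $k$-dimensional $F\subset G$, and (\ref{goodF}) follows.

Suppose that $d<4k$. Now $E=\R^n$, and (ii) with $\dim G=1$ gives $\overline\Sigma\le2C_2\Sigma_t$. Let $F$ be spanned by the first $k$ eigenvectors of $\Sigma_t$. Since $\sigma_1\le4ek\alpha/n$ and $n^{1/(n-1)}\le2$,
$$\sigma_1\cdots\sigma_k\le\sigma_1\Big(\frac{\alpha^n}{\sigma_1}\Big)^{\frac{k-1}{n-1}}=\alpha^k\Big(\frac{\sigma_1}\alpha\Big)^{\frac{n-k}{n-1}}\le\frac{(C\alpha)^k}n.$$
This proves (\ref{goodF}) in the second case.

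The points $b_s$, $s\in W$, have the same projection to $F$. Thus the marginal of $\nu(W)^{-1}\int_Wp_s\,d\nu(s)$ on $F$ has covariance $\overline\Sigma_F$. Its density is at most $M/\nu(W)$, so (\ref{easy}) and (\ref{goodF}) give (\ref{claim}).

Put $t_1=\max T$ and $t_{i+1}=\max\big(T\cap(-\infty,t_i-L(t_i)]\big)$, as long as this set is non-empty. We obtain finitely many intervals $[t_i-L(t_i),t_i]\subset[-n,\infty)$ that cover $T$ and have disjoint interiors. Summing (\ref{claim}),
$$\nu(T)\le C^k\Lambda M\,\frac1n\int_{-n}^\infty e^{-s/(2n)}ds=2\sqrt e\,C^k\Lambda M.$$
Finally, if all $p_t$ are even, each marginal of $p$ is largest at the origin.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a convex body in $\R^n$, let $\mu$ have a continuous quasi-concave density $f\ge0$ on $K$, and let $1\le k<n$. Then
$$\mu(K)\le C^k\lambda(n)\,\sup_H\mu(K\cap H)\,|K|^{k/n},$$
where $H$ runs over affine subspaces of codimension $k$. If $K$ is origin-symmetric and $f$ is even, linear subspaces suffice.
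\end{theorem}

\begin{proof}
By scaling, let $|K|=1$, and assume $\mu(K)>0$. For integers $i\ge0$ put
$$J_i=\{s>0:\ e^{-i-1}<|\{f\ge s\}|\le e^{-i}\},\qquad B_i=\bigcap_{s\in J_i}\{f\ge s\},$$
omitting those $i$ for which the interval $J_i$ is empty. The $B_i$ are decreasing convex bodies with $e^{-i-1}\le|B_i|\le e^{-i}$. From $f=\int_0^\infty1_{\{f\ge s\}}ds$ we get
$$f\ge\sum_i|J_i|1_{B_i},\qquad\sum_i|J_i||B_i|\ge\mu(K)/e.$$
Keep finitely many indices, all of the same parity, so that the last sum is still at least $\mu(K)/6$.

Let $T$ consist of the corresponding numbers $t=-\log|B_i|$, with $\nu(\{t\})=|J_i||B_i|$ and $p_t=1_{B_i}/|B_i|$. Condition (i) follows from (\ref{slicing}). Points of $T$ are at distance at least $1$ from each other, so $T\cap[t-L,t]$ has $m\le L+1$ elements. Apply Lemma \ref{chain} to the indicators of these $m$ bodies, the smallest of which corresponds to $t$. Then intersect $E$ with the orthogonal complement of the $m-1$ vectors $b_s-b_t$. This gives (ii) with $\Lambda=C\lambda(n)$. Since $p\le f$, Proposition \ref{windows} completes the proof.
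\end{proof}

\noindent{\bf Remark.} The factor $\lambda(n)$ is not raised to the power $k$. So for quasi-concave densities the inequality holds with constant $C^k$ in every codimension $k\ge\log\lambda(n)$.

\section{The case of $(-1/\beta)$-concave densities}\label{beta}

Here we use one more known result. If $X$ is a centered log-concave random vector with identity covariance and $A$ is a symmetric matrix, then
\begin{equation}\label{letwin}
\Var\langle AX,X\rangle\le8\tr A^2.
\end{equation}
This is due to Letwin \cite{Le}, extending a theorem of Chen and Klartag \cite{CK}; see also \cite[Section 2]{KL2}. It bounds the speed at which a covariance matrix changes under tilting, and it is used in this way in \cite{KL2}. This bound lets us stop the chaining after about $n/\beta$ points.

\begin{theorem}\label{thbeta}
Let $K$ be an origin-symmetric convex body in $\R^n$, let $1\le\beta\le n$, and let $\mu$ have an even continuous density $f\ge0$ on $K$ such that $f^{-1/\beta}:K\to(0,\infty]$ is convex. Then for $1\le k<n$,
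$$\mu(K)\le C^k\lambda(n/\beta)\,\sup_H\mu(K\cap H)\,|K|^{k/n},$$
where $H$ runs over linear subspaces of codimension $k$.
\end{theorem}

\begin{proof}
We may assume $|K|=1$ and $f(0)=1$. The function $V=f^{-1/\beta}-1$, extended by $+\infty$ outside $K$, is convex, even and non-negative. Put $g_u=\exp(-e^uV)$ for $u\in\R$. Then
$$f=\frac1{\Gamma(\beta)}\int_\R e^{\beta u-e^u}g_u\,du.$$
Let $\ell(u)=-\log\int g_u\ge0$. Let $q(u)$ and $v(u)$ be the mean and the variance of $e^uV$ with respect to $g_u/\int g_u$. Differentiation gives $\ell'=q$ and $q'=q-v$. Define the strictly increasing function
$$\tau(u)=e^u+\int_{-\infty}^u(q+v).$$
Since $\ell$ is non-negative and non-decreasing, $\liminf_{u\to-\infty}q(u)=0$. Integrating $q+v=2\ell'-q'$ therefore gives
\begin{equation}\label{tau}
0\le\tau(u)\le e^u+2\ell(u).
\end{equation}

First we select the relevant values of $u$. The density $f$ is the mixture of the probability densities $g_u/\int g_u$ with weight $a(u)=e^{\beta u-e^u-\ell(u)}/\Gamma(\beta)$, and
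$$\int a=\mu(K),\qquad\int e^ua(u)\,du=\beta\int(1+V)^{-\beta-1}\le\beta\mu(K).$$
Thus $\{e^u>10\beta\}$ carries at most a tenth of the weight. If $j$ is an integer with $\tau(j+2)-\tau(j)<\beta/2$, then $a(u)\le e^{-1/2}a(u+1)$ on $[j,j+1]$, because $\tau'\ge e^u+\ell'$. All such intervals together carry at most the fraction $e^{-1/2}$ of the weight. Hence there is a finite union $U$ of intervals $[j,j+1]$ with
\begin{equation}\label{active}
e^j\le10\beta,\qquad\tau(j+2)-\tau(j)\ge\beta/2,\qquad\int_Ua\ge\mu(K)/4.
\end{equation}
We apply Proposition \ref{windows} with $T=\tau(U)$ and $p_{\tau(u)}=g_u/\int g_u$, taking for $\nu$ the image of $1_Ua\,du$ under $\tau$. By (\ref{slicing}), $\det\Sigma(g_u)\le C^ne^{-2\ell(u)}$. On $U$ we have $e^u\le30n$, so (\ref{tau}) gives (i).

Next we compare the matrices $S_u=\Sigma(g_u)$ on an interval $[u_0,u_1]$ of length at most $1$. We claim that there is a subspace of codimension at most $8(\tau(u_1)-\tau(u_0))$ on which
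\begin{equation}\label{short}
S_u\le eS_{u_1}\qquad\text{for all }u\in[u_0,u_1].
\end{equation}
Since $g_u$ is even, $S_u'=-\Cov(x\otimes x,e^uV)$. By (\ref{letwin}) and the Cauchy--Schwarz inequality, $Z_u=S_u^{-1/2}S_u'S_u^{-1/2}$ has Hilbert--Schmidt norm at most $\sqrt{8v(u)}$. Put
$$A(u)=S_{u_1}+\int_u^{u_1}S_r^{1/2}(Z_r^2)^{1/2}S_r^{1/2}\,dr.$$
Then $S_u\le A(u)\le A(u_0)$. In particular $A(u)^{-1/2}S_u^{1/2}$ is a contraction, so $A^{-1/2}A'A^{-1/2}$ also has Hilbert--Schmidt norm at most $\sqrt{8v}$. For a $d$-dimensional subspace $F$, the derivative of $\log\det A_F$ is the trace of the restriction of this last form to $A^{1/2}F$. Its absolute value is therefore at most $\sqrt{8dv}$. Let $F$ be spanned by the eigenvectors of $S_{u_1}^{-1}A(u_0)$ with eigenvalues greater than $e$. Then
$$d\le\int_{u_0}^{u_1}\sqrt{8dv}\le\sqrt{8d\,(\tau(u_1)-\tau(u_0))}.$$
The remaining eigenvectors span the subspace required in (\ref{short}).

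Now fix $t\in T$ and $0<L\le n$. Suppose that $m$ of the intervals $[j,j+1]$ forming $U$ meet $\tau^{-1}[t-L,t]$. For all but at most three of them, $[j,j+2]\subset\tau^{-1}[t-L,t]$. By (\ref{active}), $(m-3)\beta/2\le2L$, so $m\le7n/\beta$. Thus $U\cap\tau^{-1}[t-L,t]$ is a union of $m$ closed intervals of length at most $1$ with disjoint interiors. Apply Lemma \ref{chain} to the functions $g_u$ at their right endpoints. This is possible because $\ell'\le\tau'$, and the smallest of these functions corresponds to $t$. Then apply (\ref{short}) on each interval, which adds at most $8L$ to the codimension. All barycenters are zero, so (ii) holds with $\Lambda=C\lambda(n/\beta)$, and the theorem follows.
\end{proof}

\section{The lower bound}\label{lower}

We use Ball's construction \cite{Ba}; see also \cite[Section 4]{KZ}. If $g$ is an even log-concave function on $\R^m$ with $0<\int g<\infty$, then
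$$B(g)=\Big\{x:\ (m-1)\int_0^\infty r^{m-2}g(rx)\,dr\ge1\Big\}$$
is an origin-symmetric convex body. It increases with $g$, and
\begin{equation}\label{ball}
|B(g)\cap\xi^\perp|=\int_{\xi^\perp}g,\qquad c\le\frac{|B(g)|}{g(0)^{1/(m-1)}\int g}\le C.
\end{equation}
As in \cite{KK,KLi}, we spread mass along random directions. The new difficulty is to do this with nested bodies whose volumes grow slowly.

\begin{prop}\label{example}
There is an absolute constant $\kappa>0$ such that, for every sufficiently large power of two $m$, there are origin-symmetric convex bodies $K_1\subset\dots\subset K_m$ in $\R^m$ with $ce^{\kappa t}\le|K_t|\le Ce^{\kappa t}$ and
$$\frac1m\sum_{t=1}^m\frac{|K_t\cap\xi^\perp|}{|K_t|}\le\frac C{\lambda(m)}\qquad\text{for all }\xi\in\SP^{m-1}.$$
\end{prop}

\begin{proof}
Let $R=\lfloor\frac14\log_2\log_2m\rfloor$ and $N=Rm$. For $1\le r\le R+1$ put
$$\delta_r=2^{-4^{2R+1-r}},\qquad d_r=m\delta_r.$$
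Then $\delta_{r+1}=\delta_r^{1/4}$, and each $d_r$ is a positive integer dividing $m$. Index the coordinates of $\R^N$ by pairs $j=(r,i)$ with $1\le r\le R$ and $1\le i\le m$. For integers $-m\le t\le m$ put
$$\sigma_{j}(t)=\Big(\frac{|t-i|+d_{r+1}}{|t-i|+d_r}\Big)^{3/4},\qquad p_t(y)=\prod_j\frac{e^{-|y_j|/\sigma_j(t)}}{2\sigma_j(t)}.$$
Note that $\sigma_j(t)\ge1$, that $\sigma_j(-m)\le2$, and that
\begin{equation}\label{peak}
\sigma_{r,i}(t)^2\ge\tfrac13\delta_r^{-9/8}\qquad\text{if }|t-i|\le d_r.
\end{equation}

{\it Step 1: an increasing family of functions.} Let $s=t+\ell$ with $\ell\ge1$. Put $\rho_j=\sigma_j(t)/\sigma_j(s)$ and $\psi(z)=e^z-1-z$. We claim that
\begin{equation}\label{KL}
\rho_j\le(1+\ell)^{3/4},\qquad\sum_j\psi(\log\rho_j)\le C_3\ell.
\end{equation}
The point is that $C_3$ does not depend on $R$.

Fix $i$ and write $\theta_i(d)=(|s-i|+d)/(|t-i|+d)$. Then
$$\rho_{r,i}=\big(\theta_i(d_r)/\theta_i(d_{r+1})\big)^{3/4},$$
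and $\theta_i(d)$ tends monotonically to $1$ as $d$ increases. So the numbers $\log\rho_{r,i}$, $1\le r\le R$, have the same sign, and their sum lies between $0$ and $z_i=\frac34\log\theta_i(1)$. This gives the first part of (\ref{KL}). Since $\psi$ is convex and non-negative with $\psi(0)=0$, it also gives $\sum_r\psi(\log\rho_{r,i})\le\psi(z_i)$. If $|t-i|>2\ell$, then $\psi(z_i)\le C\ell^2/(t-i)^2$. If $|t-i|\le2\ell$, then
$$\psi(z_i)\le\Big(\frac{4\ell}{|t-i|+1}\Big)^{3/4}+\log\frac{4\ell}{|s-i|+1}.$$
In both cases the sum over $i$ is at most $C\ell$, which proves (\ref{KL}).

Let $Y$ have density $p_t$. Then
$$\log\frac{p_t(Y)}{p_s(Y)}=\sum_j\big((\rho_j-1)X_j-\log\rho_j\big),$$
where the $X_j$ are independent standard exponential variables. Put $\alpha=\frac12(1+\ell)^{-3/4}$. We have $-\log(1-z)\le z+z^2$ for $|z|\le\frac12$, and $(\rho-1)^2\le2\max(1,\rho)\psi(\log\rho)$. Therefore
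$$\log\E\Big(\frac{p_t(Y)}{p_s(Y)}\Big)^\alpha\le\sum_j\big(\alpha\psi(\log\rho_j)+\alpha^2(\rho_j-1)^2\big)\le2\alpha C_3\ell.$$
For $\kappa>2C_3$, Markov's inequality shows that $p_t(Y)>e^{\kappa\ell}p_s(Y)$ with probability at most $\exp(-(\kappa-2C_3)\ell^{1/4}/4)$. Choose $\kappa$ so that the sum of these bounds over $\ell\ge1$ is at most $\frac12$. The functions
$$g_t=\min_{t\le s\le m}e^{\kappa s}p_s$$
are even, log-concave and increasing in $t$, and
\begin{equation}\label{mass}
g_t\le e^{\kappa t}p_t,\qquad\tfrac12e^{\kappa t}\le\int g_t\le e^{\kappa t}.
\end{equation}

{\it Step 2: a random frame.} Put $\varepsilon=4^{-R}$. There are $N$ vectors $\gamma_j\in\R^m$ such that for every $\xi\in\SP^{m-1}$,
\begin{equation}\label{frame}
\frac N4\le\sum_j\langle\gamma_j,\xi\rangle^2\le4N,\qquad\#\{j:|\langle\gamma_j,\xi\rangle|\le\varepsilon\}<2m.
\end{equation}
This is a standard argument of Kashin type. Take independent standard Gaussian vectors. The first property holds with probability tending to $1$, by the usual bounds on the singular values of a Gaussian matrix. Suppose that it holds and the second one fails. Fix an $\varepsilon$-net in $\SP^{m-1}$ with at most $(3/\varepsilon)^m$ points. Then for some point $\xi'$ of the net and some set $J$ of $2m$ indices, the vector $(\langle\gamma_j,\xi'\rangle)_{j\in J}$ has length at most $3\varepsilon\sqrt N$. The probability of this is at most
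$$2^N(3/\varepsilon)^m(C\varepsilon\sqrt R)^{2m}\le(CR2^{-R})^m,$$
which tends to $0$.

Fix $\xi\in\SP^{m-1}$ and put
$$w_t^2=\frac1N\sum_j\sigma_j(t)^2\langle\gamma_j,\xi\rangle^2\ge\frac14.$$
Call $j$ {\it small} if $|\langle\gamma_j,\xi\rangle|\le\varepsilon$. For each $r$, divide $\{1,\dots,m\}$ into consecutive blocks of length $d_r$. Call $t\in\{1,\dots,m\}$ {\it bad} if, for every $r\le R$, the pair $(r,i)$ is small for at least half of the $i$ in the block of length $d_r$ containing $t$. If there are $b$ bad points, then each $r$ contributes at least $b/2$ small pairs. Hence $b\le4m/R$ by (\ref{frame}). If $t$ is not bad, then (\ref{peak}) gives, for some $r$,
$$w_t^2\ge\frac1N\cdot\frac{d_r}2\cdot\frac{\delta_r^{-9/8}}3\,\varepsilon^2=\frac{\delta_r^{-1/8}}{6R\cdot16^R}\ge\frac{2^{4^R/2}}{6R\cdot16^R}\ge R^2.$$
Consequently
\begin{equation}\label{harmonic}
\frac1m\sum_{t=1}^m\frac1{w_t}\le\frac9R.
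\end{equation}

{\it Step 3: passing to bodies.} Let $\bar g_t$ and $\bar p_t$ be the densities of the images of $g_t\,dy$ and $p_t\,dy$ under the map $y\mapsto N^{-1/2}\sum_jy_j\gamma_j$. They are even and log-concave on $\R^m$, the $\bar g_t$ increase with $t$, and $\langle\Sigma(\bar p_t)\xi,\xi\rangle=2w_t^2$.

Since $\Sigma(\bar p_t)\ge\frac12I$, (\ref{slicing}) gives $\bar g_t(0)\le e^{\kappa m}\bar p_t(0)\le C^m$. By (\ref{mass}) and (\ref{frame}), $\Sigma(\bar g_{-m})\le2\Sigma(\bar p_{-m})\le64I$. So (\ref{easy}) gives $\bar g_t(0)\ge\bar g_{-m}(0)\ge c^m$.

Put $K_t=B(\bar g_t)$. By (\ref{ball}), (\ref{mass}) and (\ref{hensley}),
$$ce^{\kappa t}\le|K_t|\le Ce^{\kappa t},\qquad|K_t\cap\xi^\perp|\le e^{\kappa t}\int_{\xi^\perp}\bar p_t\le\frac{Ce^{\kappa t}}{w_t}.$$
Now (\ref{harmonic}) finishes the proof.
\end{proof}

Since $|K_m|^{1/m}\le C$, the quasi-concave step function $\sum_t1_{K_t}/|K_t|$ already requires the factor $\lambda(m)$ in (\ref{problem}). Smoothing the chain and taking Cartesian powers gives continuous examples for every $\beta$.

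\begin{theorem}\label{thlower}
For $1\le\beta\le n$ there are an origin-symmetric convex body $K$ in $\R^n$ and a measure $\mu$ with a positive, even, continuous, $(-1/\beta)$-concave density on $K$ such that
$$\mu(K)\ge c\,\lambda(n/\beta)\max_{\xi\in\SP^{n-1}}\mu(K\cap\xi^\perp)\,|K|^{1/n}.$$
\end{theorem}

\begin{proof}
If $n/\beta$ is at most a large absolute constant, take Lebesgue measure on a Euclidean ball. Otherwise let $m$ be the largest power of two with $2m^6\le n/\beta$, so that $\lambda(m)\ge c\lambda(n/\beta)$. Write $n=pm+n_0$ with $0\le n_0<m$. Then $p/\beta\ge m^5$.

Take the bodies $K_t$ from Proposition \ref{example}. For an origin-symmetric convex body $B\subset\R^m$ with support function $h_B$ and a unit vector $\theta$, we have $|B|\le2h_B(\theta)|B\cap\theta^\perp|\le m|B|$. Since $|K_{t+1}|\le C|K_t|$, it follows that $K_{t+1}\subset CmK_t$.

Fix a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $x\in[t,t+1]$, $1\le t<m$, put
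$$D_x=e^{x/m}\big((1-\chi(x-t))K_t+\chi(x-t)K_{t+1}\big),\qquad v(x)=\log|D_x|.$$
For a fixed $\theta$, the function $h(x)=h_{D_x}(\theta)$ is smooth on $[1,m]$, with $h'\ge h/m$ and $|h''|\le Cmh$. The function $Q(a)=|(1-a)K_t+aK_{t+1}|$ is a non-decreasing polynomial of degree at most $m$ on $[0,1]$, with values between $|K_t|$ and $C|K_t|$. Markov's inequality for polynomials gives $|Q'|\le Cm^2Q$ and $|Q''|\le Cm^4Q$. Hence
$$v'\ge1,\qquad|v''|\le Cm^4,\qquad v(t+1)-v(t)\le C.$$
Regarding $h$ as a function of $v$, we obtain
$$\frac{h_{vv}}{h_v}=\frac{h''}{h'v'}-\frac{v''}{(v')^2}\le Cm^4\le\frac p\beta.$$
This says that $h$ is an increasing concave function of $e^{pv/\beta}$.

Let $\widetilde D_x=D_x^p\times[-\lambda(m),\lambda(m)]^{n_0}\subset\R^n$ and $K=\widetilde D_m$. Since $|D_m|\le C^m$ and $n\ge m^6$, we have $|K|^{1/n}\le C$. For $z\in K$ put
$$f(z)=\max\{e^{-pv(x)}:\ 1\le x\le m,\ z\in\widetilde D_x\}.$$
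The concavity just proved shows that $f^{-1/\beta}$ is convex. The function $f$ is positive and even. It is continuous because $D_x$ depends continuously on $x$ and lies in the interior of $D_{x'}$ for $x<x'$. Moreover,
$$f=e^{-pv(m)}1_{\widetilde D_m}+\int_1^mpe^{-pv(x)}1_{\widetilde D_x}\,dv(x).$$
Since $e^{-pv(x)}|\widetilde D_x|$ is constant, $\mu/\mu(K)$ is a mixture of the uniform distributions on the bodies $\widetilde D_x$, in which each interval $[t,t+1]$ has weight at most $C/m$.

Write a unit vector of $\R^n$ as $\xi=(a_1\theta_1,\dots,a_p\theta_p,\xi_0)$, with $\theta_i\in\SP^{m-1}$ and $\xi_0\in\R^{n_0}$. The covariance of $\widetilde D_x$ is block diagonal. By (\ref{hensley}) and the convexity of $s\mapsto s^{-1/2}$, for $x\in[t,t+1]$,
$$\frac{|\widetilde D_x\cap\xi^\perp|}{|\widetilde D_x|}\le C\sum_ia_i^2\frac{|D_x\cap\theta_i^\perp|}{|D_x|}+\frac C{\lambda(m)}\le C\sum_ia_i^2\frac{|K_{t+1}\cap\theta_i^\perp|}{|K_{t+1}|}+\frac C{\lambda(m)}.$$
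Averaging over $x$ and using Proposition \ref{example}, we get $\mu(K\cap\xi^\perp)\le C\mu(K)/\lambda(m)$.
\end{proof}

For an even quasi-concave density on an origin-symmetric body, the central section has the largest measure among parallel sections, by Brunn's theorem applied to the superlevel sets. Theorems \ref{main}, \ref{thbeta} and \ref{thlower} therefore give the following.

\begin{corollary}
Up to absolute factors, the best constant in (\ref{problem}) is $\log\log(16n)$ for quasi-concave densities. For even $(-1/\beta)$-concave densities on origin-symmetric bodies, $1\le\beta\le n$, it is $\log\log(16n/\beta)$.
\end{corollary}

\section{The isomorphic Busemann--Petty problem for quasi-concave densities}\label{bp}

We end by showing that quasi-concavity does not improve the bound ${\mathcal L}\le\sqrt n$ of \cite{KZ}. This strengthens the lower bound of \cite{KZ2}, and the construction is explicit.

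\begin{theorem}
For $n\ge8$ there are a measure $\mu$ with a positive, even, continuous, quasi-concave density on $\R^n$ and origin-symmetric convex bodies $K,M$ such that $\mu(K\cap\xi^\perp)\le\mu(M\cap\xi^\perp)$ for all $\xi\in\SP^{n-1}$, but $\mu(K)\ge c\sqrt n\,\mu(M)$.
\end{theorem}

\begin{proof}
Write $\R^n=\R^m\times\R^N$ with $m=\lfloor n/2\rfloor$. Let $A>1$ be an absolute constant, to be chosen below. For $1\le j\le m$ put
$$Y_j=\{y\in\R^m:\ |y_j|\le A,\ |y-y_je_j|\le A\},\qquad P_j=Y_j\times10^jB_2^N,$$
$$D_j=\conv\Big(P_j\cup\big(\tfrac32AB_2^m\times10^{j-1}B_2^N\big)\Big),$$
where $B_2^d$ is the Euclidean unit ball. Since $AB_2^m\subset Y_j\subset\frac32AB_2^m$, we have $D_j\subset D_{j+1}$. Over a point of the boundary of $(1+s)Y_j$, $0\le s\le\frac12$, the fiber of $D_j$ has radius at most $10^j(1-\frac95s)$. As $N\ge m$,
$$|D_j|\le|P_j|\Big(1+m\int_0^{1/2}(1+s)^{m-1}(1-\tfrac95s)^Nds\Big)\le3|P_j|.$$

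Put $\omega=2^{1/(mn)}$. Let $\phi_j$ be a continuous non-increasing function that equals $1$ on $[0,\omega^{j-1}]$ and $0$ on $[\omega^j,\infty)$. Define
$$f_0(x)=\frac1m\sum_{j=1}^m\frac{\phi_j(\|x\|_{D_j})}{|P_j|},\qquad M=2^{1/n}D_m,$$
where $\|\cdot\|_{D_j}$ is the norm with unit ball $D_j$. Each term is at its maximum wherever the preceding term is non-zero. Hence every non-empty set $\{f_0\ge s\}$, $s>0$, is a dilate of some $D_j$, and $f_0$ is quasi-concave. It vanishes outside $M$, and $\int f_0\le6$.

Let $K=[-1,1]^m\times\rho B_2^N$, where $\rho\ge10^m\sqrt m$ is so large that $|K|\ge\sqrt m\,|M|$. Fix a unit vector $\xi=(\eta,\zeta)\in\R^m\times\R^N$. On $K$, the variance of $\langle\cdot,\xi\rangle$ is $\sigma^2=|\eta|^2/3+\rho^2|\zeta|^2/(N+2)$. On $P_j$ it is $A^2\eta_j^2/3+s_j^2$, where
$$s_j^2=\frac{A^2(|\eta|^2-\eta_j^2)}{m+1}+\frac{10^{2j}|\zeta|^2}{N+2}\le\frac{3A^2\sigma^2}m.$$
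At least half of the indices $j$ satisfy $\eta_j^2\le2|\eta|^2/m$, and for these the variance on $P_j$ is at most $3s_j^2$. The body $P_j'=P_j\cap\{|y_j|\le1\}$ contains $P_j\cap K$, has volume $|P_j|/A$, and has variance at least $s_j^2$ in the direction $\xi$. For these indices (\ref{hensley}) gives
$$\frac{|(P_j\setminus K)\cap\xi^\perp|}{|P_j|}\ge\frac{|P_j\cap\xi^\perp|-|P_j'\cap\xi^\perp|}{|P_j|}\ge\frac{c-C/A}{s_j}.$$
Choose $A$ with $C/A\le c/2$. Summing over these indices and applying (\ref{hensley}) to $K$, we find an absolute constant $0<c_0\le1$ with
$$\int_{\xi^\perp\setminus K}f_0\ge\frac{c\sqrt m}\sigma\ge c_0\sqrt m\,\frac{|K\cap\xi^\perp|}{|K|}.$$

Let $\mu$ have density $f_0+c_0\sqrt m/|K|$. Since $f_0$ vanishes outside $M$, the last inequality gives $\mu(M\cap\xi^\perp)\ge\mu(K\cap\xi^\perp)$ for every $\xi$. On the other hand, $\mu(K)\ge c_0\sqrt m$ and $\mu(M)\le7$.
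\end{proof}

\end{document}
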